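\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ba}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ray}{Ray}
\DeclareMathOperator{\diam}{diam}
\newcommand{\sub}[2]{\par\bigskip\noindent #1 {\bf\boldmath #2}\ }
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf The boundary criterion for controlled connectivity\\[3pt]
without non-positive curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $G$ be a group of type $F_n$, $n\ge1$, and let $\rho$ be an isometric action of $G$ on a proper metric space $M$. In [BG$_{\rm I}$] Bieri and Geoghegan introduced the property ``uniformly $CC^{n-1}$'' of such an action. When $\rho(G)$ acts properly discontinuously, it says that the action is cocompact and that $\ker\rho$ has type $F_n$. Their Boundary Criterion, Theorem H of [BG$_{\rm II}$], detects this property at infinity. If $M$ is CAT(0) and almost geodesically complete, then $\rho$ is uniformly $CC^{n-1}$ exactly when it is $CC^{n-1}$ over every endpoint of $M$.

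In this paper we remove the curvature hypothesis. Simply testing over all horofunctions gives a false statement (\S1.7). Instead we let each point of a horoball carry a path, its ``tether'', which shows that it lies in the horoball. In a CAT(0) space this changes nothing. The results are as follows.

\begin{itemize}
\item The Boundary Criterion holds in every proper geodesic space which is $n$-connected with uniform bounds. The degree of connectivity cannot be lowered. See Theorem A.
\item In particular, for {\em every} group $Q$ of type $F_{n+1}$ the criterion characterizes the epimorphisms $G\to Q$ whose kernel has type $F_n$. See Corollary A$'$.
\item If $M$ is the product of a CAT(0) space and a triangulable Lie group, tethers can be avoided. The original invariants of finitely many induced actions on CAT(0) spaces suffice. This covers all polycyclic $Q$. See Theorem B and Corollary B$'$.
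\item There is also a criterion without tethers for arbitrary actions on any proper space quasi-isometric to a connected Lie group, and so on any connected homogeneous Riemannian manifold. See Theorem C.
\end{itemize}

The case of translation actions on Euclidean space is the theorem of Bieri, Neumann, Strebel and Renz on kernels with abelian quotient [BNS 87], [BR 88], [Re 88]. Geoghegan and Ontaneda [GO 07] proved that a non-compact cocompact proper CAT(0) space is almost geodesically complete, so that hypothesis of Theorem H is known to be redundant. Homological versions of Theorem H, again for CAT(0) spaces, are in [BG 16] and [BG 21]. For nilpotent quotients and $n=1$, Klinge [Kl 23] gave a criterion in terms of partial orders, and asked about larger classes of quotients.

The plan of \S3 is that of [BG$_{\rm II}$, \S\S13--15]: push one skeleton, use compactness to fill small spheres uniformly, and then push the next skeleton. Our lifting property is a coarse form of the approximate fibrations of Coram and Duvall [CD 77]. The treatment of path spaces comes from Morse theory [Mi 63] and Birkhoff's curve shortening. In \S4 we move along fibres by holonomy, as in the Chow--Rashevskii theorem, and we use McShane's extension of Lipschitz functions and the Markov--Kakutani fixed point theorem.

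\section{Outline, Main Results and Examples}

\sub{1.1}{Controlled connectivity.}
Fix an $(n-1)$-connected simplicial complex $X$ of dimension $\le n$ on which $G$ acts freely and cocompactly. It carries the path metric in which simplices are regular with edge length 1. Maps are continuous unless we say otherwise, and the distance between two maps is the supremum distance. We write $\Sp^p=\partial\Ba^{p+1}$, with $\Sp^{-1}$ empty.

A function $h:X\to M$ is {\em uniformly} $CC^{n-1}$ if for each $R$ there is $R'$ such that, for all $a\in M$ and $-1\le p\le n-1$, every map $\Sp^p\to h^{-1}(B_R(a))$ extends to a map $\Ba^{p+1}\to h^{-1}(B_{R'}(a))$. The action $\rho$ is uniformly $CC^{n-1}$ if an equivariant $h$, bounded on simplices, has this property. The choices of $X$ and $h$ do not matter [BG$_{\rm I}$, \S3]. Bieri and Geoghegan use the largest subcomplexes inside these preimages, which only alters radii by a constant.

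\sub{1.2}{Paths, tethers and rays.}
Let $M$ be a proper geodesic space. A {\em path} is a 1-Lipschitz map $\omega:[0,|\omega|]\to M$, and $|\omega|\ge0$ is its {\em duration}. Paths converge if their durations converge and their constant extensions to $[0,\infty)$ converge uniformly. Concatenation is written $\omega\cdot\omega'$.

Let $Z$ be a finite simplicial complex and let $\kappa_0,\kappa_1:Z\to M$ be maps. A {\em tether} from $\kappa_0$ to $\kappa_1$ is a continuous family of paths $\omega_z$ from $\kappa_0(z)$ to $\kappa_1(z)$. Its duration is $\max_z|\omega_z|$.

We call $M$ {\em metrically $n$-connected} if for each $R$ there is $R^*\ge R$ with the following property. If $\dim Z\le n$ and $d(\kappa_0,\kappa_1)\le R$, then every tether of duration $\le R$ over a subcomplex of $Z$, possibly empty, extends to a tether of duration $\le R^*$ over $Z$. Without the bounds this would say that $M$ is $n$-connected. The growth of $R^*$ is unrestricted. Examples are the CAT(0) spaces, and all $n$-connected universal covers of finite simplicial complexes or closed Riemannian manifolds (Proposition 2.2).

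A {\em local geodesic} is a path which is isometric on every interval of length $\le1$. A {\em ray} is a map $c:[0,\infty)\to M$ with the same property, and $\Ray(M)$ is the set of rays.\footnote{By rescaling $M$, the number 1 can be replaced by any positive number.} In a Riemannian manifold rays are geodesics, not necessarily minimizing. In a CAT(0) space they are the usual geodesic rays [BrHa, II.1.4].

\sub{1.3}{$CC^{n-1}$ over a ray.}
For a map $h:X\to M$ the {\em tethered ball} of radius $\ell$ about $a$ is
\[
X(a,\ell)=X_h(a,\ell):=\{(x,\omega)\mid x\in X,\ \omega\text{ a path from }h(x)\text{ to }a,\ |\omega|\le\ell\}.
\]
If $f$ is a map into $X(a,\ell)$ and $c$ is a path from $a$ to $b$, then appending $c$ gives a map $f\cdot c$ into $X(b,\ell+|c|)$.

Let $c$ be a ray. For fixed $s$ the spaces $X(c(T),T-s)$, $T\ge 0$, form a direct system, which replaces the preimage of a horoball. A map into one of them {\em has level} $s$. We say that $h$ is $CC^{n-1}$ {\em over} $c$ if there are {\em lags} $\lambda(s)\ge0$, with $s-\lambda(s)\to\infty$ as $s\to\infty$, such that the following holds.\footnote{The condition $s-\lambda(s)\to\infty$ is not displayed in [BG$_{\rm II}$, \S10.2], but it is part of the definition in [BG 21]. We include it throughout, for ordinary horoballs too.} For $-1\le p\le n-1$ and every map $f:\Sp^p\to X(c(T),T-s)$ there is $T'\ge T$ such that $f\cdot c|_{[T,T']}$ extends to a map
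\[
\Ba^{p+1}\to X\bigl(c(T'),\,T'-s+\lambda(s)\bigr).
\]
Given an action $\rho$ on a metrically $n$-connected $M$, fix a $G$-map $h:X\to M$ and put
\[
\Sigma^n(\rho):=\{c\in\Ray(M)\mid h\text{ is }CC^{n-1}\text{ over }c\}.
\]
When $M$ is CAT(0), a ray belongs to this set if and only if its endpoint belongs to the invariant $\Sigma^n(\rho)\subseteq\partial M$ of [BG$_{\rm II}$] (Proposition 2.5). For such $M$ we keep that notation.

\sub{1.4}{The Boundary Criterion.}

\begin{stat}{Theorem A}
Let $G$ be a group of type $F_n$, and let $\rho$ be an isometric action of $G$ on a proper, geodesic, metrically $n$-connected space $M$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma^n(\rho)=\Ray(M)$;
\item[(ii)] $\rho$ is uniformly $CC^{n-1}$.
\end{enumerate}
When they hold, one constant lag serves for all rays.
\end{stat}

For CAT(0) spaces this is Theorem H of [BG$_{\rm II}$].

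\begin{stat}{Corollary A$'$}
Let $1\to N\to G\to Q\to1$ be exact, with $G$ of type $F_n$ and $Q$ of type $F_{n+1}$. Let $M$ be an $n$-connected universal cover of a finite simplicial complex with fundamental group $Q$, and let $\rho$ be the action of $G$ on $M$. Then $N$ has type $F_n$ if and only if $\Sigma^n(\rho)=\Ray(M)$.
\end{stat}

\sub{1.5}{Solvable geometry.}
Let $S$ be a {\em triangulable} Lie group: connected, simply connected, and with adjoint representation triangular over $\R$. For a continuous homomorphism $\chi:S\to\R$, a {\em $\chi$-cocycle} is a continuous function $b:S\to\R$ with
\[
b(gg')=b(g)+e^{\chi(g)}b(g').
\]
Such a function is smooth and is determined by its derivative at 1. Let $H_k=\R^k\rtimes\R$, where $t\in\R$ acts as multiplication by $e^t$. Every left-invariant Riemannian metric on $H_k$, $k\ge1$, has constant negative curvature [Mi 76, Example 1.7].

For $\chi\ne0$ choose a basis $e^\chi-1,b_1,\dots,b_k$ of the $\chi$-cocycles. The homomorphism
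\[
\pi_\chi=(b_1,\dots,b_k,\chi):S\to H_k
\]
is onto. Otherwise some non-trivial combination of the $b_i$ would have derivative proportional to $d\chi$, and so would be a multiple of $e^\chi-1$. If $k\ge1$ it follows that $\chi$ is a weight of the adjoint representation. Hence $k\geq1$ for only finitely many $\chi$. Call the corresponding quotients $Y_1,\dots,Y_m$. Up to scale they are real hyperbolic spaces.

Let $M_0$ be a proper CAT(0) space, possibly a point. Put
\[
Y_0=M_0\times S/[S,S],
\]
and let $\pi_i:M_0\times S\to Y_i$, $0\le i\le m$, be the projections. Every $Y_i$ is CAT(0).

A compact connected group $\Theta$ of automorphisms of $S$ fixes each weight $\chi$. It therefore preserves $\ker\pi_\chi$, which is the common zero set of the $\chi$-cocycles. Give $S$ and its quotients metrics which are left-invariant and $\Theta$-invariant. A homomorphism $\rho:G\to\Isom(M_0)\times(S\rtimes\Theta)$ is then an isometric action on $M_0\times S$, and it induces isometric actions $\rho_i$ on $Y_i$.

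\begin{stat}{Theorem B}
An action $\rho:G\to\Isom(M_0)\times(S\rtimes\Theta)$ on $M_0\times S$ is uniformly $CC^{n-1}$ if and only if $\Sigma^n(\rho_i)=\partial Y_i$ for $0\le i\le m$.
\end{stat}

A virtually polycyclic group $Q$ has a subgroup $Q_1$ of finite index which is a cocompact lattice in a simply connected solvable Lie group [Ra 72, Theorem 4.28]. Every such Lie group embeds as a closed subgroup of some $S\rtimes\Theta$, with $\Theta$ a torus, so as to act simply transitively on $S$. This $S$ is its ``real shadow''; see [Wi 00] and [CKLNO]. Thus $Q_1$ acts on a Euclidean space $Y_0$ and on hyperbolic spaces $Y_1,\dots,Y_m$.

\begin{stat}{Corollary B$'$}
Let $1\to N\to G\to Q\to1$ be exact, with $G$ of type $F_n$ and $Q$ virtually polycyclic. Let $\rho_i$ be the action of the preimage of $Q_1$ on $Y_i$. Then $N$ has type $F_n$ if and only if $\Sigma^n(\rho_i)$ is the whole sphere $\partial Y_i$ for each $i$.
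\end{stat}

\sub{1.6}{Homogeneous spaces.}
The reduction behind Theorem B does not use equivariance, so it can be carried through a quasi-isometry. Suppose that $\Isom(M_0)$ acts cocompactly on $M_0$. Let $M$ be a proper metric space with a quasi-isometry $q:M\to M_0\times S$, not necessarily continuous. Let $\mathcal Q$ be the closure, under pointwise convergence, of
\[
\{\gamma qg\mid \gamma\in\Isom(M_0)\times S,\ g\in\Isom(M)\}.
\]
Write $\beta_e$ for a Busemann function which increases towards $e$, and put
\[
\partial_qM:=\{\beta_e\pi_iq'\mid q'\in\mathcal Q,\ 0\le i\le m,\ e\in\partial Y_i\}.
\]
An action is $CC^{n-1}$ {\em over a function} $\beta:M\to\R$ if there are lags with $s-\lambda(s)\to\infty$ such that every map $\Sp^p\to\{\beta h\ge s\}$, $-1\le p\le n-1$, extends to a map $\Ba^{p+1}\to\{\beta h\ge s-\lambda(s)\}$. Here $h$ is as in \S1.1. This is the definition of [BG$_{\rm II}$], with $\beta$ in place of a Busemann function.

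\begin{stat}{Theorem C}
An isometric action of $G$ on such a space $M$ is uniformly $CC^{n-1}$ if and only if it is $CC^{n-1}$ over every member of $\partial_qM$.
\end{stat}

Every connected Lie group is quasi-isometric to a triangulable one [Co 08, Lemma 6.7]. So Theorem C applies to all connected homogeneous Riemannian manifolds.

\sub{1.7}{Examples.}

\medskip\noindent A) {\bf Horofunctions without tethers.} Let $M$ be the Heisenberg group with its Carnot--Carath\'eodory metric. The distance from the centre is a horofunction, in our sign convention [KN 10]. Its horoballs are complements of cylinders, and a loop around a cylinder cannot be filled outside a thinner one. So the action of a lattice is not $CC^1$ over this horofunction, although it is uniformly $CC^1$.

\medskip\noindent B) {\bf The connectivity of $M$.} Let $G=\Z$ translate the second factor of the $(n-1)$-connected space $M=\Sp^n\times\R$. Take $X=\R$, $h(x)=(o,x)$ and $c(t)=(o,t)$. The action is uniformly $CC^{n-1}$. A generator of $\pi_n(\Sp^n)$, swept out by loops of duration $\le 2\pi$, gives a map $\Sp^{n-1}\to X(c(T),2\pi)$ for each $T$. Projection to the loop space of $\Sp^n$ shows that it never becomes null-homotopic. So Theorem A fails for this $M$.

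\medskip\noindent C) {\bf Sol.} Let $Q=\Z^2\rtimes\langle t\rangle$, where $t$ acts by a matrix in ${\rm SL}_2(\Z)$ of trace $>2$. Here $S={\rm Sol}$, the space $Y_0$ is a line, and $Y_1,Y_2$ are hyperbolic planes. The two ends of $Y_0$ give the same filtrations as the fixed endpoints of $Y_1$ and $Y_2$. So the kernel of an epimorphism $G\to Q$ has type $F_n$ if and only if $\Sigma^n(\rho_1)$ and $\Sigma^n(\rho_2)$ are full circles.

Characters alone do not suffice. Take $G=\Z[Q/\langle t\rangle]\rtimes Q$. The kernel of $G\to\langle t\rangle$ is the finitely generated group $\Z\wr\Z^2$, so $\Sigma^1(\rho_0)=\partial Y_0$. But the kernel of $G\to Q$ is not finitely generated.

\medskip
We do not know whether it is enough, in Theorem A, to test the globally minimizing rays.

\section{Technicalities on $X$ and $M$}

\sub{2.1}{Bounded extensions in $X$.}

\begin{stat}{Lemma 2.1}
For each $r$ there is $r'$ such that the following hold for all finite complexes $Z$.

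{\rm(a)} Let $\dim Z\le n$, let $Z_0$ be a subcomplex containing all vertices, and let $\alpha:Z_0\to X$ satisfy $\diam\alpha(\tau\cap Z_0)\le r$ for each simplex $\tau$. Then $\alpha$ extends over $Z$ with $\diam\alpha(\tau)\le r'$ for each $\tau$.

{\rm(b)} If $\dim Z\le n-1$, two maps $Z\to X$ at distance $\le r$ are homotopic with tracks of diameter $\le r'$.
\end{stat}

\begin{pf}
Up to translation by $G$, every set of diameter $\le r$ lies in one finite subcomplex $P$. The $(n-1)$-skeleton of $P$ is null-homotopic in a larger finite subcomplex. By cellular approximation, so is every sphere of dimension $\le n-1$ in $P$. Induction on skeleta now gives (a). For (b), subdivide $Z$ finely and apply (a) to $Z\times[0,1]$.
\end{pf}

\sub{2.2}{Metrically $n$-connected spaces.}
By a {\em bicombing} we mean a continuous choice of paths $[x,y]$ from $x$ to $y$, of duration 0 when $x=y$, and of duration bounded in terms of an upper bound for $d(x,y)$. No fellow-travelling is required. Geodesics give a bicombing of a CAT(0) space. The exponential map of a triangulable group is a diffeomorphism, so the curves $x\exp(t\log(x^{-1}y))$, run at unit speed, give a bicombing of $S$. Together they give a bicombing of $M_0\times S$ which is equivariant under $\Isom(M_0)\times S$.

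\begin{stat}{Proposition 2.2}
$M$ is metrically $n$-connected in each of these cases:

{\rm(a)} $M$ has a bicombing;

{\rm(b)} $M$ is $n$-connected and is the universal cover of a closed Riemannian manifold, or of a finite simplicial complex with a piecewise Euclidean metric.
\end{stat}

\begin{pf}
(a) For a path $\omega$ and $0\le t\le1$, form $\omega^t$ by replacing the initial segment of duration $t|\omega|$ by the bicombing path with the same ends. Let $\omega$ be a tether over a subcomplex $Z_0$. Choose a retraction $p$ of an open neighbourhood $U$ onto $Z_0$ with $d(\kappa_ip,\kappa_i)\le1$ on $U$. Extend $\omega$ over $U$ by
\[
\omega_z=[\kappa_0z,\kappa_0pz]\cdot\omega_{pz}\cdot[\kappa_1pz,\kappa_1z].
\]
Let $t:Z\to[0,1]$ be 0 on $Z_0$ and 1 near $Z-U$. Use $\omega_z^{t(z)}$ on $U$ and $[\kappa_0z,\kappa_1z]$ elsewhere. The duration is bounded in terms of $R$.

(b) The base is a Lipschitz neighbourhood retract in some Euclidean space. So there are $\delta$ and $\Lambda$ such that convex combinations of points of $M$ within $\delta$ of one another are defined, and a convex combination of $\delta$-close $\ell$-Lipschitz curves is $\Lambda\ell$-Lipschitz.

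Let $P_\ell(a,b)$ be the space of paths from $a$ to $b$ of duration $\le\ell$. By slowing down, it deforms to the compact space of $\ell$-Lipschitz curves $[0,1]\to M$ from $a$ to $b$. Take convex combinations of finitely many such curves, using a partition of unity on a fine finite cover. This shows that the inclusion $P_\ell(a,b)\to P_{\Lambda^2\ell}(a,b)$ factors up to homotopy through a finite complex.

Since $M$ is $n$-connected, the $(n-1)$-skeleton of that complex is null-homotopic in the space of all continuous curves from $a$ to $b$. Approximating this compact family of curves by broken segments puts the null-homotopy in some $P_{\ell'}(a,b)$. So all spheres of dimension $\le n-1$ in $P_\ell(a,b)$ bound in $P_{\ell'}(a,b)$. Let $a,b$ run through a fine net which is invariant under the deck group. Only finitely many orbits of pairs have $d(a,b)\le\ell$, so $\ell'$ can be chosen to depend only on $\ell$.

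Now subdivide $Z$ so finely that, for each simplex $\tau$, the sets $\kappa_0(\tau)$ and $\kappa_1(\tau)$ lie within $\delta$ of net points $a$ and $b$. Extend the tether skeleton by skeleton, using geodesics at the vertices. Attaching short segments at both ends turns the tether over $\partial\tau$ into a sphere of paths from $a$ to $b$. Fill this sphere, attach the reversed segments over $\tau$, and cancel the backtracking along a collar. After $n$ stages the duration is still bounded in terms of $R$.
\end{pf}

\sub{2.3}{Moving tethers.}
Until the end of \S3, $M$ is proper, geodesic and metrically $n$-connected. Applying the definition to $Z\times[0,1]$ gives:

\begin{stat}{Lemma 2.3}
Let $\dim Z\le n-1$ and let $f,f':Z\to X(a,R)$ be maps. Every homotopy in $h^{-1}(B_R(a))$ between their projections to $X$ lifts to a homotopy $f\simeq f'$ in $X(a,R^*)$.\hfill$\Box$
\end{stat}

Let $c,c'$ be paths of duration $T$ with $d(c,c')\le1$. There is a tether $\eta$ from $c$ to $c'$ over $[0,T]$, of duration $\le1^*$. The paths
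\begin{equation}\tag{2.1}
c|_{[0,t]}\cdot\eta_t\cdot c'|_{[t,T]},\qquad 0\le t\le T,
\end{equation}
have duration $\le T+1^*$, and they deform $\eta_0\cdot c'$ into $c\cdot\eta_T$. If $c$ and $c'$ have the same ends, we can take $\eta_0$ and $\eta_T$ to have duration 0.

\begin{stat}{Lemma 2.4}
Every path $c$ can be deformed, with fixed ends and through paths of duration $\le|c|+1^*$, to a local geodesic $\hat c$ with $|\hat c|\le|c|$.
\end{stat}

\begin{pf}
A {\em move} replaces a subpath of duration $\le1$ by a unit speed geodesic segment. It does not increase duration. By metric 1-connectedness it is realized by a deformation which adds at most $1^*$ to the duration.

Among the paths obtained from $c$ by finitely many moves, choose a sequence $c_j$ whose durations tend to the infimum. By Arzel\`a--Ascoli we may assume $c_j\to\hat c$. If $\hat c$ were not a local geodesic, one more move would take $|c_j|$ below the infimum for large $j$. Finally, pad $\hat c$ with a constant path to duration $|c_j|$ and apply (2.1), for one large $j$.
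\end{pf}

\sub{2.4}{The CAT(0) case.}

\begin{stat}{Proposition 2.5}
If $M$ is {\rm CAT(0)}, then $h$ is $CC^{n-1}$ over a ray $c$ if and only if it is $CC^{n-1}$ over the Busemann function $\beta(y)=\lim_T\bigl(T-d(y,c(T))\bigr)$.
\end{stat}

\begin{pf}
For the geodesic bicombing, the deformation $\omega\mapsto\omega^t$ does not increase duration. So the projection $X(a,\ell)\to h^{-1}(B_\ell(a))$ is a homotopy equivalence with a section. These projections turn the direct system of \S1.3 into the inclusions of the sets $h^{-1}(B_{T-s}(c(T)))$. The balls $B_{T-s}(c(T))$ lie in $\{\beta\ge s\}$, and every compact subset of $\{\beta\ge s+1\}$ lies in one of them.
\end{pf}

\section{Lifting and $CC^{n-1}$ over Rays}

\sub{3.1}{Control families and the lifting property.}
Theorem C needs control maps which are not equivariant. A {\em control family} is a set $\cH$ of maps $X\to M$, compact in the compact-open topology, with this property: for each $h\in\cH$ and $g\in G$ there is $\gamma\in\Isom(M)$ with $\gamma hg\in\cH$. A single $G$-map is an example. By compactness there is $K$ such that
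\begin{equation}\tag{3.1}
d(hx,hy)\le K\bigl(d(x,y)+1\bigr)\qquad(h\in\cH,\ x,y\in X).
\end{equation}

Consider the following property of a map $h:X\to M$.
\begin{itemize}
\item[$(L_k)$] There is $C$ such that for each $D$ there is $r$ as follows. If $Z$ is a finite complex of dimension $\le k$, and $\alpha:Z\to X$, $\kappa:Z\to M$ satisfy $d(h\alpha,\kappa)\le D$, then there is $\alpha':Z\to X$ with
\[
d(h\alpha',\kappa)\le C\quad\text{and}\quad d(\alpha,\alpha')\le r.
\]
\end{itemize}
We call $h$ {\em fibred} if it has $(L_n)$. We say that $\cH$ has $(L_k)$ if its members have it with common constants.

\sub{3.2}{From lifting to $CC^{n-1}$.}

\begin{stat}{Proposition 3.1}
A fibred map $h$ satisfying {\rm(3.1)} is uniformly $CC^{n-1}$.
\end{stat}

\begin{pf}
Taking $Z$ to be a point shows that $h^{-1}(B_C(a))$ is never empty. Let $\sigma:\Sp^p\to h^{-1}(B_R(a))$ with $0\le p\le n-1$, and extend it to $\alpha_0:\Ba^{p+1}\to X$. Tether $h\sigma$ to $a$ with duration $\le R^*$. Extend this to a tether $\omega$ from $h\alpha_0$ to $a$, and pad all its paths to one integer duration $m$. Put $\kappa_j(z)=\omega_z(j)$.

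Repeated use of $(L_n)$ with $D=C+1$ gives maps $\alpha_j$ with $d(h\alpha_j,\kappa_j)\le C$ and $d(\alpha_{j-1},\alpha_j)\le r$. The ball $\alpha_m$ lies over $B_C(a)$. The boundary spheres of the $\alpha_j$ lie over $B_{R^*+C}(a)$, and consecutive ones are joined by the homotopies of Lemma 2.1(b). So $\sigma$ bounds over the ball of radius $R^*+C+K(r'+1)$.
\end{pf}

\begin{stat}{Proposition 3.2}
If $h$ is uniformly $CC^{n-1}$, then it is $CC^{n-1}$ over every ray, with one constant lag.
\end{stat}

\begin{pf}
The case $p=-1$ holds because $h(X)$ is coarsely dense. Let $(\sigma,\omega):\Sp^p\to X(a,\ell)$ with $0\le p\le n-1$. Regard $\Ba^{p+1}$ as the cone on $\Sp^p$, and define $\kappa:\Ba^{p+1}\to M$ by $\kappa(z,t)=\omega_z(t|\omega_z|)$. The final segments of the paths $\omega_z$ form a tether $\omega'$ from $\kappa$ to $a$. It extends $\omega$ and has duration $\le\ell$.

Triangulate the ball so that $\kappa$ varies by at most 1 on each simplex. Using uniform $CC^{n-1}$, extend $\sigma$ skeleton by skeleton to $\alpha:\Ba^{p+1}\to X$ with $d(h\alpha,\kappa)\le R$, where $R$ depends only on $h$. Choose a tether $\xi$ from $h\alpha$ to $\kappa$ which has duration $\le R^*$, and duration 0 on $\Sp^p$. Then $(\alpha,\xi\cdot\omega')$ extends $(\sigma,\omega)$ in $X(a,\ell+R^*)$.
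\end{pf}

\sub{3.3}{Filling small spheres.}
In this subsection and the next, $\cH$ is a control family whose members are all $CC^{n-1}$ over all rays. We prove $(L_k)$ by induction on $k$.

\begin{stat}{Lemma 3.3}
$\cH$ has $(L_0)$.
\end{stat}

\begin{pf}
By iteration it is enough to find $L$ with this property: if $h\in\cH$ and $d(hx,a)\ge L$, then some $y$ has $d(x,y)\le L$ and $d(hy,a)\le d(hx,a)-1$.

Suppose $(h_j,x_j,a_j)$ is a counterexample for $L=j$. Translate by elements of $G$ and of $\Isom(M)$, and pass to a subsequence. We may then assume that $x_j$ converges, that $h_j\to h\in\cH$, and that geodesics from $h_jx_j$ to $a_j$ converge to a ray $c$. The case $p=-1$ of the hypothesis gives $y$ and $T$ with $d(hy,c(T))\le T-2$. For large $j$ we get $d(x_j,y)\le j$ and $d(h_jy,a_j)\le d(h_jx_j,a_j)-1$, a contradiction.
\end{pf}

The {\em width} of a map into a tethered ball is the diameter of its projection to $X$. The next proposition concerns arbitrary paths, not only rays. The important point is that $\lambda$ does not depend on the width.

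\begin{stat}{Proposition 3.4}
Suppose $\cH$ has $(L_k)$, where $0\le k\le n-1$. For each $R$ there is $\lambda$ such that for each $w$ there is $L$ with the following property. If $h\in\cH$, if $c$ is a path of duration $L$, and if $f:\Sp^k\to X_h(c(0),R)$ has width $\le w$, then $f\cdot c$ extends to a map $\Ba^{k+1}\to X_h(c(L),L+\lambda)$ of width $\le L$.
\end{stat}

\begin{pf}
{\em Step 1.} We show that for each $R_0$ there is $\lambda_1$ as follows. If $h\in\cH$, if $c$ is a ray, and if $f_0:Z\to X_h(c(0),R_0)$ with $\dim Z\le k$, then $f_0\cdot c|_{[0,T]}$ is null-homotopic in $X_h(c(T),T+\lambda_1)$ for some $T$.

Let $\alpha_0$ be the projection of $f_0$. By $(L_k)$ there are maps $\alpha_j:Z\to h^{-1}(B_C(c(j)))$, $j\geq 1$, with $d(\alpha_{j-1},\alpha_j)$ bounded in terms of $R_0$. Lift them to maps $f_j:Z\to X_h(c(j),C^*)$. By Lemmas 2.1(b) and 2.3,
\[
f_{j-1}\cdot c|_{[j-1,j]}\simeq f_j\quad\text{in }X_h(c(j),\lambda_1),
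\]
where $\lambda_1$ depends only on $R_0$. Hence $f_0\cdot c|_{[0,j]}\simeq f_j$ in $X_h(c(j),j+\lambda_1)$.

Since $h$ is $CC^{n-1}$ over $c$, there are $s_0\ge\dots\ge s_{k+1}=0$ such that spheres of level $s_i$ eventually bound at level $s_{i+1}$. The map $f_j$ has level $j-C^*$. Once this exceeds $s_0$ we can cone off the skeleta of $Z$ one at a time, and obtain a null-homotopy of level 0. This completes Step 1.

\smallskip
{\em Step 2.} Put $R_1=R+2K$ and $R_2=R_1^*+2\cdot1^*$. Let $\lambda_1$ be given by Step 1 for $R_0=R_1^*$, and put
\[
\lambda=\max\{\lambda_1+2\cdot1^*,\ R_2^*\}.
\]
Suppose that the conclusion fails for some $w$. Let $(h_j,c_j,f_j)$ be a counterexample for $L=j$. After translating, the projections of the $f_j$ all lie in one finite subcomplex of $X$. Passing to a subsequence, we may assume three things: the smallest subcomplex $P$ containing the projection of $f_j$ is independent of $j$; $h_j\to h\in\cH$; and $c_j(0)\to b$. By (3.1),
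\[
h_j(P)\subseteq B_{R_1}(c_j(0))\quad\text{and}\quad h(P)\subseteq B_{R_1}(b).
\]

Let $\hat c_j$ be the local geodesic of Lemma 2.4. Then $f_j\cdot c_j\simeq f_j\cdot\hat c_j$ in $X_{h_j}(c_j(j),j+\lambda)$, by a homotopy which is stationary in $X$. We obtain a contradiction by filling $f_j\cdot\hat c_j$ in this space, with width bounded independently of $j$, for infinitely many $j$.

Suppose first that the durations $|\hat c_j|$ have a bounded subsequence. Fill the projection of $f_j$ by Lemma 2.1(a), and extend the tether over the filling. Along that subsequence, width and duration are bounded independently of $j$, which is enough.

Otherwise we may assume that the $\hat c_j$ converge to a ray $c$ starting at $b$. Lift the inclusion of the $k$-skeleton $P^k$ to a map $P^k\to X_h(b,R_1^*)$, with tether $\omega$. By Step 1, for some $T$, the pair consisting of this inclusion and the tether $\omega\cdot c|_{[0,T]}$ extends to a map
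\[
(\alpha,\Omega):{\rm Cone}(P^k)\to X_h(c(T),T+\lambda_1).
\]
For large $j$ we have $d(h_j\alpha,h\alpha)\le1$, and $d(c,\hat c_j)\le1$ on $[0,T]$. Choose tethers of duration $\le1^*$: one, $\xi$, from $h_j\alpha$ to $h\alpha$, and one, $\eta$, from $c$ to $\hat c_j$ over $[0,T]$. Then $(\alpha,\xi\cdot\Omega\cdot\eta_T)$ maps the cone into $X_{h_j}(\hat c_j(T),T+\lambda)$.

Let $f':P^k\to X_{h_j}(c_j(0),R_2)$ be the lift of the inclusion with tether $\xi\cdot\omega\cdot\eta_0$. By (2.1), the map $f'\cdot\hat c_j|_{[0,T]}$ is homotopic in $X_{h_j}(\hat c_j(T),T+\lambda)$ to the base of this cone. So it is null-homotopic there.

The projection of $f_j$ is homotopic in $P$ to a map $\iota:\Sp^k\to P^k$. By Lemma 2.3, $f_j\simeq f'\iota$ in $X_{h_j}(c_j(0),R_2^*)$. Hence $f_j\cdot\hat c_j|_{[0,T]}$ is also null-homotopic in $X_{h_j}(\hat c_j(T),T+\lambda)$. Append the rest of $\hat c_j$. All the homotopies used project into the image of $\alpha$ together with $P$, and this set does not depend on $j$. So we have the required filling.
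\end{pf}

\sub{3.4}{Shortening tethers.}

\begin{stat}{Proposition 3.5}
If $\cH$ has $(L_k)$ and $0\le k\le n-1$, then $\cH$ has $(L_{k+1})$.
\end{stat}

\begin{pf}
We choose constants in the following order. Let $C$ come from $(L_k)$, and put $R=(C+1)^*$. Take $\lambda\ge R$ from Proposition 3.4, and put $D=\lambda+1$. Take $r$ from $(L_k)$ for this $D$. Finally take $L$ from Proposition 3.4 for $w=2r+1$.

\smallskip
{\em Claim.} Let $\dim Z\le k+1$, let $\ell\ge D+L$ and $\nu>0$, and let $\omega$ be a tether of duration $\le\ell$ from $h\alpha$ to $\kappa$. Then there are maps $\alpha',\kappa'$ with
\[
d(\alpha,\alpha')\le r+L+1,\qquad d(\kappa,\kappa')\le\nu,
\]
and a tether of duration $\le\ell-1$ from $h\alpha'$ to $\kappa'$.

\smallskip
Pad all the paths $\omega_z$ to duration $\ell$. Subdivide $Z$ so that on each simplex the maps $\alpha$ and $z\mapsto\omega_z(D)$ vary by at most 1, and $\kappa$ varies by at most $\nu$. By $(L_k)$ there is $\alpha':Z^k\to X$, within $r$ of $\alpha$, with $d(h\alpha'(z),\omega_z(D))\le C$.

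Inside each $(k+1)$-simplex $\tau$ choose a smaller concentric simplex $\tau_0$. Let $Z'$ be the complement of the interiors of all the $\tau_0$. Extend $\alpha'$ over $Z'$ by composing with the radial retraction $Z'\to Z^k$. Let $\theta:Z\to Z$ fix $Z^k$, preserve each $\tau$, and collapse $\tau_0$ to a point $z_\tau$. Put $\kappa'=\kappa\theta$.

On $Z'$ we have $d(h\alpha'(z),\omega_{\theta z}(D))\le C+1$. Join these two maps by a tether $\xi$ of duration $\le R$. Over $Z'$ the new tether is
\[
\xi_z\cdot\omega_{\theta z}|_{[D,\ell]}.
\]
Its duration is at most $R+\ell-D\le\ell-1$.

On $\partial\tau_0$ the second factor does not depend on $z$. Let $c$ be the path $\omega_{z_\tau}|_{[D,D+L]}$. The pair $(\alpha',\xi)$ maps $\partial\tau_0$ into $X_h(c(0),R)$ with width $\le2r+1$. So Proposition 3.4 extends $(\alpha',\xi\cdot c)$ over $\tau_0$ with duration $\le L+\lambda$ and width $\le L$. Append $\omega_{z_\tau}|_{[D+L,\ell]}$. The total duration is at most $\ell-D+\lambda=\ell-1$, and $d(\alpha,\alpha')\le r+L+1$. This proves the Claim.

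\smallskip
Now let $d(h\alpha,\kappa)\le D_0$. Start with a tether of duration $\le D_0^*$. Apply the Claim at most $D_0^*$ times, with $\nu=1/2,1/4,\dots$, until the duration is at most $D+L$. The resulting map $\alpha'$ satisfies
\[
d(h\alpha',\kappa)\le D+L+1,\qquad d(\alpha,\alpha')\le D_0^*(r+L+1).
\]
The first bound does not depend on $D_0$.
\end{pf}

\sub{3.5}{The main technical result.}
Propositions 3.1, 3.2 and 3.5, with Lemma 3.3, give:

\begin{stat}{Theorem 3.6}
For a control family $\cH$ over a proper, geodesic, metrically $n$-connected space, the following are equivalent:
\begin{enumerate}
\item[(i)] every $h\in\cH$ is $CC^{n-1}$ over every ray;
\item[(ii)] every $h\in\cH$ is fibred;
\item[(iii)] every $h\in\cH$ is uniformly $CC^{n-1}$.\hfill$\Box$
\end{enumerate}
\end{stat}

\section{Lifting over Solvable Groups}

In this section $M=M_0\times S$ is as in \S1.5, and $h:X\to M$ is any map satisfying (3.1). Whether $h$ is fibred does not depend on the left-invariant metric on $S$. For $x\in M$ and $g\in S$ we write $xg$ for right multiplication in the second factor, so that $d(x,xg)=d(1,g)$. For $x,y\in M$, the expressions $x^{-1}y$ and $\chi(x)$ refer to the $S$-coordinates. Our aim is:

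\begin{stat}{Theorem 4.1}
The map $h$ is fibred if and only if $\pi_ih$ is fibred for $0\le i\le m$.
\end{stat}

\sub{4.1}{Passing to quotients.}

\begin{stat}{Lemma 4.2}
Let $S'$ be a simply connected quotient of $S$, and let $\pi$ be the projection of $M$ to $M_0\times S'$ or to $S'$. If $h$ is fibred, so is $\pi h$.
\end{stat}

\begin{pf}
Since $S'$ is contractible, $S\to S'$ has a continuous section $\varsigma$. Suppose $d(\pi h\alpha,\kappa')\le D$. Lift $\kappa'$ to a map $\kappa:Z\to M$ whose $S$-coordinate is that of $h\alpha\cdot\varsigma((\pi h\alpha)^{-1}\kappa')$. In the second case give $\kappa$ the $M_0$-coordinate of $h\alpha$. Then $d(h\alpha,\kappa)$ is bounded in terms of $D$. Apply $(L_n)$ to $\kappa$, and use the fact that $\pi$ is Lipschitz.
\end{pf}

\sub{4.2}{Offsets along a normal line.}
Let $V\cong\R$ be a closed normal subgroup of $S$. We treat its elements as real numbers, and define $\chi$ by $gvg^{-1}=e^{\chi(g)}v$. A bar denotes projection to $M_0\times S/V$. In \S\S4.2--4.4 we assume that $\bar h$ is fibred, with constant $C$. We say that $\alpha:Z\to X$ {\em follows} $\kappa:Z\to M$ if $d(\bar h\alpha,\bar\kappa)\le C$. Here $Z$ is always a finite complex of dimension $\le n$.

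The bundle $S\to S/V$ is trivial. So there is a map $\zeta:S\to V$ with $\zeta(1)=0$ and $\zeta(vg)=v+\zeta(g)$. Define the {\em offset} by $\eps(x,y)=\zeta(x^{-1}y)$. Then
\begin{equation}\tag{4.1}
\eps(xv,y)=\eps(x,y)-v .
\end{equation}
For each $R$ there is $R'$ such that, whenever $d(\bar x,\bar y)$, $d(x,x')$ and $d(y,y')$ are all at most $R$,
\begin{equation}\tag{4.2}
d\bigl(x\,\eps(x,y),\,y\bigr)\le R'\quad\text{and}\quad
\bigl|e^{\chi(x')-\chi(x)}\eps(x',y')-\eps(x,y)\bigr|\le R'.
\end{equation}
To see this, write $x^{-1}y=vu$ with $v=\eps(x,y)$, and put $g=x^{-1}x'$ and $g'=y^{-1}y'$. The elements $u,g,g'$ lie in a compact set depending only on $R$, and $\eps(x',y')=e^{-\chi(g)}v+\zeta(g^{-1}ug')$.

\begin{stat}{Lemma 4.3}
There are constants $r_0,C_0$ with the following property. Let $\alpha$ follow $\kappa_0$, and let $\kappa_1,\dots,\kappa_l:Z\to M$ satisfy $d(\kappa_j,\kappa_{j+1})\le1$ for $0\le j<l$. Then some $\alpha'$ with $d(\alpha,\alpha')\le lr_0$ follows $\kappa_l$ and satisfies, at each point of $Z$,
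\[
\bigl|e^{\chi(\kappa_l)}\eps(\kappa_l,h\alpha')-e^{\chi(\kappa_0)}\eps(\kappa_0,h\alpha)\bigr|\le C_0\sum_{j<l}e^{\chi(\kappa_j)} .
\]
\end{stat}

\begin{pf}
For $l=1$, apply $(L_n)$ to $\bar h$ and $\bar\kappa_1$, and use (3.1) and (4.2). In general, repeat this and add the estimates.
\end{pf}

We refer to this as {\em transport} along $\kappa_0,\dots,\kappa_l$. Say that $h$ {\em has pushes} if there is $r_1$ such that, whenever $\alpha$ follows $\kappa$, there are maps $\alpha^+$ and $\alpha^-$ following $\kappa$ with
\[
d(\alpha,\alpha^\pm)\le r_1\quad\text{and}\quad\pm\bigl(\eps(\kappa,h\alpha^\pm)-\eps(\kappa,h\alpha)\bigr)\ge1 .
\]

\begin{stat}{Proposition 4.4}
If $h$ has pushes, then $h$ is fibred.
\end{stat}

\begin{pf}
Let $d(h\alpha,\kappa)\le D$. Since $\bar h$ is fibred, there is a map $\alpha_0$ following $\kappa$ such that $d(\alpha,\alpha_0)$ and $|\eps(\kappa,h\alpha_0)|$ are at most some $D_1$ depending only on $D$. Repeated pushes give maps $\alpha_j$, $j\in\Z$, which follow $\kappa$ and satisfy $d(\alpha_j,\alpha_{j+1})\le r_1$. Put $\eps_j=\eps(\kappa,h\alpha_j)$. By (4.2),
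\[
1\le\eps_{j+1}-\eps_j\le C_1,
\]
with $C_1$ independent of $D$. So for each $z$ there is $j(z)$ with $|\eps_{j(z)}(z)|\le C_1$. It satisfies $|j(z)|\le D_1+C_1$.

Subdivide $Z$ so that $\kappa$, and all $\alpha_j$ and $\eps_j$ with $|j|\le D_1+C_1$, vary by at most 1 on each simplex. At each vertex put $\alpha'(z)=\alpha_{j(z)}(z)$. Adjacent vertices have $|j(z)-j(z')|\le2C_1+1$, so their images are at most $(2C_1+1)r_1+1$ apart. By Lemma 2.1(a), $\alpha'$ extends over $Z$, and the images of simplices have diameter bounded independently of $D$.

By (4.2), $d(h\alpha',\kappa)$ is bounded independently of $D$ at the vertices, and hence everywhere. Also $d(\alpha,\alpha')$ is bounded in terms of $D$.
\end{pf}

\sub{4.3}{Pushes from holonomy.}

\begin{stat}{Proposition 4.5}
If every $\chi$-cocycle vanishes on $V$, then $h$ has pushes.
\end{stat}

\begin{pf}
Multiply the length element of $S$ by $e^\chi$, and let $\delta$ be the resulting distance. Then $\delta(gx,gy)=e^{\chi(g)}\delta(x,y)$. In particular $V$ acts by isometries of $\delta$. We claim that
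\[
|v|/(\delta(1,v)+3)\quad\text{is unbounded on }V.
\]

Suppose it is bounded by $\Lambda$. Applying the bound to the multiples of $v$, we get $|v|\le\Lambda\delta(1,v)$. Let $\mathcal F$ be the set of functions $f:S\to\R$ which are $\Lambda$-Lipschitz for $\delta$ and satisfy $f(1)=0$ and $f(vx)=v+f(x)$. This set is convex, and compact under pointwise convergence. It contains the function
\[
x\mapsto\inf_{v\in V}\bigl(v+\Lambda\delta(v,x)\bigr).
\]
The formula $(f\cdot g)(x)=e^{-\chi(g)}(f(gx)-f(g))$ defines an action of $S$ on $\mathcal F$ by continuous affine maps. Since $S$ is solvable, there is a fixed point. A fixed point is a $\chi$-cocycle which is the identity on $V$. This contradicts the hypothesis and proves the claim.

Join 1 to $v$ by a curve of $\delta$-length at most $\delta(1,v)+1$. Cut it into pieces of $d$-length 1, the last possibly shorter, at points $1=g_0,\dots,g_l=v$. If $\|\chi\|$ is the Lipschitz constant of $\chi$, then
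\[
\sum_{j<l}e^{\chi(g_j)}\le e^{\|\chi\|}\bigl(\delta(1,v)+3\bigr).
\]
Since $\delta(1,v)=\delta(1,-v)$, the claim provides $v$ of either sign with $|v|\ge1+C_0\sum_{j<l} e^{\chi(g_j)}$.

Let $\alpha$ follow $\kappa$. Transport along $\kappa g_0,\dots,\kappa g_l$ gives a map $\alpha'$ which follows $\kappa v$, and hence follows $\kappa$. By (4.1) and Lemma 4.3,
\[
|\eps(\kappa,h\alpha')-\eps(\kappa,h\alpha)-v|\le|v|-1 .
\]
So $\alpha'$ is a push with the sign of $v$.
\end{pf}

\sub{4.4}{Pushes from a hyperbolic quotient.}
When $V$ splits off, we take the push from a hyperbolic quotient. This causes errors in the directions which that quotient does not see. Conjugation by a suitable element makes those errors small in comparison with the push.

\begin{stat}{Proposition 4.6}
Let $S=W\rtimes A$, where $A$ and $W=W_1\oplus\dots\oplus W_u$ are vector groups and $t\in A$ acts on $W_i$ by $e^{\chi_i(t)}$. Suppose that some $a\in A$ has $\chi_1(a)=1$ and $\chi_i(a)<1$ for $i>1$. Let $V\subseteq W_1$, and let $\pi:M\to W_1\rtimes\R$ be induced by $wt\mapsto(w_1,\chi_1(t))$. If $\pi h$ is fibred, then $h$ has pushes.
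\end{stat}

\begin{pf}
Here $\chi=\chi_1$. Scale the metric so that $d(1,a)\le1$. Choose $\mu\in[0,1)$ with $\chi_i(a)\le\mu$ for $i>1$. We will choose $D>0$ and then a positive integer $L$. The constants in $O(\cdot)$ are independent of $D,L,Z,\alpha,\kappa$. Those in $O_D(\cdot)$ may depend on $D$, but not on the others. Let $\alpha$ follow $\kappa$, put $\eps_0=\eps(\kappa,h\alpha)$, and fix a sign.

\smallskip
(1) Transport along $\kappa,\kappa a,\dots,\kappa a^L$. We get $\alpha_1$ following $\kappa a^L$. Its offset $\eps_1=\eps(\kappa a^L,h\alpha_1)$ satisfies
\[
e^L\eps_1=\eps_0+O(e^L).
\]

(2) Put $\kappa'=\kappa a^L(\eps_1\pm D)$, where the last factor lies in $V$. By (4.2), $d(h\alpha_1,\kappa')=O_D(1)$. Since $\pi h$ is fibred, there is $\alpha_2$ with $d(\alpha_1,\alpha_2)=O_D(1)$ and $d(\pi h\alpha_2,\pi\kappa')=O(1)$. Write $(\kappa')^{-1}h\alpha_2=wt$, with maps $w:Z\to W$ and $t:Z\to A$. Then
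\[
w_1=O(1),\qquad\chi(t)=O(1),\qquad w=O_D(1),\qquad t=O_D(1).
\]
The $M_0$-coordinates of $h\alpha_2$ and $\kappa$ are $O_D(1)$ apart.

\smallskip
(3) The map $\alpha_2$ follows $h\alpha_2$ with offset 0. Transport along the maps $h\alpha_2\,a^{-j}$, $0\le j\le L$. We get $\alpha_3$ following $\kappa''=h\alpha_2\,a^{-L}$, with $\eps(\kappa'',h\alpha_3)=O(e^L)$. Moreover $\kappa^{-1}\kappa''=vw't$, where
\begin{align*}
v&=e^L(\eps_1\pm D)=\eps_0\pm De^L+O(e^L),\\
w'&=a^Lwa^{-L}=O(e^L)+O_D(e^{\mu L}).
\end{align*}

(4) Deform $\kappa''$ to $\kappa v$. First move the $M_0$-coordinate along geodesics, then shrink $t$ linearly, and then shrink $w'$ linearly. This takes $O(e^L)+O_D(e^{\mu L})$ steps of size $\le1$. Throughout, $\chi$ differs from $\chi(\kappa)$ by $O(1)$. Transport along these steps gives $\alpha_4$ following $\kappa v$, with
\[
\eps(\kappa v,h\alpha_4)=O(e^L)+O_D(e^{\mu L}).
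\]

So $\alpha_4$ follows $\kappa$, and by (4.1)
\[
\eps(\kappa,h\alpha_4)-\eps_0=e^L\bigl(\pm D+O(1)+O_D(e^{(\mu-1)L})\bigr).
\]
Choose $D$ to exceed the bound on the $O(1)$ term by 2. Then choose $L$ so that the last term has absolute value at most 1. The distance $d(\alpha,\alpha_4)$ is bounded in terms of $D$ and $L$, so $\alpha_4$ is the required push.
\end{pf}

\sub{4.5}{The induction.}

\begin{pf}[Proof of Theorem 4.1]
One direction is Lemma 4.2. For the other, suppose that every $\pi_ih$ is fibred. The first $k$ coordinates of an epimorphism $S\to H_k$, $k\ge1$, are cocycles, so it factors through one of $Y_1,\dots,Y_m$. By Lemma 4.2, $h$ is therefore fibred over every such quotient $H_k$.

We use induction on $\dim S$. If $S$ is abelian, then $M=Y_0$ and there is nothing to prove. Otherwise let $V\subseteq[S,S]$ be any closed normal line. The group $S/V$ has the same abelianization as $S$, and its quotients $H_k$ are quotients of $S$. So $\bar h$ is fibred, by induction. By Proposition 4.4 it remains to choose $V$ so that $h$ has pushes.

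Let $\mathfrak s$ be the Lie algebra of $S$. Let $\mathfrak k$ be the kernel of the derivative of
\[
S\to S/[S,S]\times Y_1\times\dots\times Y_m .
\]

Suppose $\mathfrak k\ne0$. Since the adjoint representation is triangular, $\mathfrak k$ contains a one-dimensional ideal of $\mathfrak s$. Let $V$ be the corresponding subgroup. It lies in $[S,S]$, and by the construction in \S1.5 every cocycle vanishes on it. So Proposition 4.5 applies.

Suppose $\mathfrak k=0$. Then $W=[\mathfrak s,\mathfrak s]$ embeds equivariantly in the sum of the derived algebras of $Y_1,\dots,Y_m$. So $W$ is abelian, and is a direct sum of non-zero weight spaces $W_i$ with distinct non-zero weights $\chi_i$. Choose $a\in\mathfrak s$ on which the $\chi_i$ take distinct non-zero values. After multiplying $a$ by a non-zero scalar and renumbering, the largest value is $\chi_1(a)=1$.

The operator ${\rm ad}\,a$ maps $\mathfrak s$ into $W$ and is invertible on $W$. Its kernel is therefore a subalgebra complementary to $W$. This subalgebra is abelian and contains $a$. So $S$ has the form required in Proposition 4.6, which applies to any line $V\subseteq W_1$.
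\end{pf}

\section{Proofs of Theorems A--C}

\sub{5.1}{The Boundary Criterion.}

\begin{pf}[Proof of Theorem A]
Apply Theorem 3.6 to the control family consisting of the $G$-map $h$. The assertion about the lag is Proposition 3.2.
\end{pf}

\begin{pf}[Proof of Corollary A$'$]
By Proposition 2.2(b), Theorem A applies. Since $Q$ acts properly discontinuously, $N$ acts cocompactly on the largest subcomplex of $h^{-1}(B_R(a))$, for each $R$. These subcomplexes exhaust $X$. By Brown's criterion ([Br 87]; see [BG$_{\rm I}$, \S2.3]), $N$ has type $F_n$ if and only if all spheres of dimension $\le n-1$ in each of them bound in some larger one. Since $\rho$ is cocompact, this is equivalent to $\rho$ being uniformly $CC^{n-1}$.
\end{pf}

\sub{5.2}{Solvable geometry.}

\begin{pf}[Proof of Theorem B]
The spaces $M_0\times S$ and $Y_i$ are metrically $n$-connected, by Proposition 2.2(a). Let $h:X\to M_0\times S$ be a $G$-map. By Theorem 3.6, $\rho$ is uniformly $CC^{n-1}$ if and only if $h$ is fibred. By Theorem 4.1 this holds if and only if each $G$-map $\pi_ih$ is fibred. By Theorem 3.6 and Proposition 2.5, $\pi_ih$ is fibred if and only if $\Sigma^n(\rho_i)=\partial Y_i$.
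\end{pf}

\begin{pf}[Proof of Corollary B$'$]
The preimage of $Q_1$ has finite index in $G$, so it has type $F_n$. The group $Q_1$ acts properly discontinuously and cocompactly on $S$. Apply Theorem B with $M_0$ a point, and use Brown's criterion as above.
\end{pf}

\sub{5.3}{Quasi-isometries.}

\begin{pf}[Proof of Theorem C]
Put $\Gamma=\Isom(M_0)\times S$. The set $\mathcal Q$ is invariant under $\Gamma$ on the left and under $\Isom(M)$ on the right.

The members of $\mathcal Q$ are quasi-isometries with common constants. Indeed, the two-sided distance estimates pass to pointwise limits. Coarse surjectivity passes to limits as well: along a convergent net, approximate preimages of a given point eventually lie in a bounded subset of the proper space $M$, so they accumulate.

Let $h:X\to M$ be equivariant and bounded on simplices, not necessarily continuous. After barycentric subdivision, we may order the vertices of each simplex of $X$ compatibly and $G$-invariantly. For $q'\in\mathcal Q$ define a map $h_{q'}:X\to M_0\times S$ as follows. On vertices it equals $q'h$. On each simplex it is obtained by iterated coning along the $\Gamma$-equivariant bicombing of \S2.2. Then $h_{q'}$ is at bounded distance from $q'h$, depends continuously on $q'$, and satisfies
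\[
\gamma\,h_{q'}\,g=h_{\gamma q'\rho(g)}\qquad(\gamma\in\Gamma,\ g\in G).
\]

Fix a vertex $x_0$ and a compact set $E\subseteq M_0\times S$ which meets every $\Gamma$-orbit. By Tychonoff's theorem the set
\[
\cH=\{h_{q'}\mid q'\in\mathcal Q,\ q'h(x_0)\in E\}
\]
is compact, and so it is a control family. Since $\Gamma$ acts isometrically on $Y_i$, each $\pi_i\cH$ is a control family too.

Uniform $CC^{n-1}$ is unaffected by quasi-isometries of the target and by bounded perturbations. So $\rho$ has this property if and only if every member of $\cH$ has it. By Theorems 3.6 and 4.1, this holds if and only if every member of every $\pi_i\cH$ is fibred. By Theorem 3.6 and Proposition 2.5, that in turn holds if and only if $\rho$ is $CC^{n-1}$ over all the functions $\beta_e\pi_iq'$ with $q'h(x_0)\in E$. Since $\Gamma$ permutes the points of each $\partial Y_i$, these are, up to additive constants, all the members of $\partial_qM$.
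\end{pf}

\section*{References}
\small
\begin{description}
\item[\rm BG$_{\rm I}$] R. Bieri and R. Geoghegan, Connectivity properties of group actions on non-positively curved spaces I: Controlled connectivity and openness results, arXiv:math/9811007.
\item[\rm BG$_{\rm II}$] R. Bieri and R. Geoghegan, Connectivity properties of group actions on non-positively curved spaces II: The geometric invariants, arXiv:math/9811008. The two parts appeared together as {\em Mem. Amer. Math. Soc.} {\bf 161} (2003), no. 765.
\item[\rm BG 16] R. Bieri and R. Geoghegan, Limit sets for modules over groups on CAT(0) spaces: from the Euclidean to the hyperbolic, {\em Proc. London Math. Soc.} {\bf 112} (2016); arXiv:1306.3403.
\item[\rm BG 21] R. Bieri and R. Geoghegan, Higher horospherical limit sets for $G$-modules over CAT(0) spaces, {\em Math. Proc. Cambridge Philos. Soc.} (2021); arXiv:1712.05480.
\item[\rm BNS 87] R. Bieri, W. Neumann and R. Strebel, A geometric invariant of discrete groups, {\em Invent. Math.} {\bf 90} (1987), 451--477.
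\item[\rm BR 88] R. Bieri and B. Renz, Valuations on free resolutions and higher geometric invariants of groups, {\em Comment. Math. Helv.} {\bf 63} (1988), 464--497.
\item[\rm BrHa] M. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.
\item[\rm Br 87] K. S. Brown, Finiteness properties of groups, {\em J. Pure Appl. Algebra} {\bf 44} (1987), 45--75.
\item[\rm CD 77] D. Coram and P. Duvall, Approximate fibrations, {\em Rocky Mountain J. Math.} {\bf 7} (1977), 275--288.
\item[\rm Co 08] Y. de Cornulier, Dimension of asymptotic cones of Lie groups, {\em J. Topology} {\bf 1} (2008), 342--361.
\item[\rm CKLNO] M. Cowling, V. Kivioja, E. Le Donne, S. Nicolussi Golo and A. Ottazzi, From homogeneous metric spaces to Lie groups, {\em C. R. Math.} {\bf 362} (2024).
\item[\rm GO 07] R. Geoghegan and P. Ontaneda, Boundaries of cocompact proper CAT(0) spaces, {\em Topology} {\bf 46} (2007), 129--137.
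\item[\rm KN 10] T. Klein and A. Nicas, The horofunction boundary of the Heisenberg group: the Carnot--Carath\'eodory metric, {\em Conform. Geom. Dyn.} {\bf 14} (2010), 269--295.
\item[\rm Kl 23] K. Klinge, Sigma invariants for partial orders on nilpotent groups, arXiv:2311.00620.
\item[\rm Mi 63] J. Milnor, {\em Morse theory}, Princeton University Press, 1963.
\item[\rm Mi 76] J. Milnor, Curvatures of left invariant metrics on Lie groups, {\em Adv. Math.} {\bf 21} (1976), 293--329.
\item[\rm Ra 72] M. S. Raghunathan, {\em Discrete subgroups of Lie groups}, Springer, 1972.
\item[\rm Re 88] B. Renz, {\em Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Frankfurt, 1988.
\item[\rm Wi 00] B. Wilking, Rigidity of group actions on solvable Lie groups, {\em Math. Ann.} {\bf 317} (2000), 195--237.
\end{description}

\end{document}
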